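\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Res}{Res}

\title[A short proof of the recursion for the ancestors]
{A short proof of the Eynard--Orantin recursion for the ancestor potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

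\begin{document}

\begin{abstract}
Milanov showed that the total ancestor potential of an isolated singularity satisfies $N$ copies of the Virasoro constraints, and that these constraints are equivalent to the local Eynard--Orantin recursion. We derive both statements from the Witten--Kontsevich theorem and the Heisenberg commutation relations. Each comes down to expanding a square. The action of Givental's operator is never computed, and no graph sums, vertex algebras or Airy structures are used. The proof applies to every semi-simple cohomological field theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Eynard--Orantin recursion \cite{EO} builds a family of multi-differentials from a $1$-form and a $2$-form by taking repeated residues. Givental's formula \cite{G1,G2} builds the ancestor potential of a semi-simple Frobenius manifold by applying an operator $\hR$ to a product of Witten--Kontsevich tau-functions. Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS} proved that the two constructions agree, by expanding both as sums over graphs. Milanov \cite{M} wrote the recursion for a singularity in terms of periods and showed that it is equivalent to a system of Virasoro constraints.

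Milanov's argument rests on a conjugation formula from \cite{BM}, which is established there within the theory of twisted representations of vertex algebras. Later proofs \cite{KS,ABCO} pass through quantum Airy structures and match their gauge transformations with Givental's action. Alexandrov \cite{A} obtained the constraints for a wider class of potentials. Most recently, Xiong and Zhou \cite{XZ} used Givental's expression of $\hR$ as a Gaussian operator followed by a linear substitution. They conjugate the constraints by the Gaussian operator and compare the result with the recursion coefficient by coefficient.

Our aim is to prove Milanov's theorems without this machinery. The only identity for $\hR$ that we use is its commutation rule with linear operators. The free field built from the periods can be split in two ways, by powers of the loop variable $z$ or by powers of the local coordinate at a critical value. The theorems are stated in terms of the first splitting, while $\hR$ respects the second. The two differ by one summand, and moving this summand across a square gives the conjugation formula. The same summand gives the required properties of the $2$-form. A second square then turns the constraints into the recursion.

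\subsection{Preliminary notation}
Let $H$ be the Jacobi algebra of an isolated singularity, with unit $\one$, residue pairing $(\,,\,)$ and basis $v_1,\dots,v_N$. Fix a generic point of a miniversal deformation, with critical values $u_1,\dots,u_N$. Let $I_j^{(k)}(\la)\in H$, $k\in\Z$, be the period vectors of a cycle vanishing over $u_j$ (see Section~\ref{sec:sing}). For $H$-valued series in $z$ put
\[
\Omega(a,b)=\Res_{z=0}\,(a(-z),b(z))\,dz,
\]
and write $a_+$ and $a_-$ for the parts of $a$ with non-negative and negative powers of $z$. Set
\[
\f_j(\la)=\sum_{k\in\Z}I_j^{(k)}(\la)(-z)^k,\qquad
\phi_j=\p_\la\f_j,\qquad
y_j=(I_j^{(-1)},\one).
\]
The \emph{propagator} is
\[
P^{ij}(\mu,\la)=\Omega\bigl(\phi_i(\mu)_+,\phi_j(\la)\bigr).
\]
We will see that $P^{jj}(\mu,\la)=2(\mu-\la)^{-2}+P_0^{jj}(\la)+O(\mu-\la)$.

Let $\bt=\sum_{k\ge0}\sum_i t_k^iv_iz^k$, where the $t_k^i$ are formal variables, and let $\q=\bt-z\one$. The \emph{quantization} of a series $h$ is
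\[
\widehat h=\hbar^{-1/2}\,\Omega(h,\q)-\hbar^{1/2}\,\p_{h_+},
\]
where $\p_{h_+}$ differentiates with respect to $\bt$ in the direction $h_+$. We call a series $\G$ \emph{tame} if
\[
\G=e^{\F/\hbar},\qquad
\F=\sum_{\substack{g,n\ge0\\ 2g-2+n>0}}\frac{\hbar^g}{n!}\,\langle\bt,\dots,\bt\rangle_{g,n},
\]
where the correlators are symmetric multilinear forms on $H[[z]]$ that vanish on $z^{k_1}H[[z]]\times\dots\times z^{k_n}H[[z]]$ when $\sum k_a>3g-3+n$. The \emph{$n$-point series} of $\G$ are
\begin{equation}\label{npoint}
\omega_{g,n}^{i_1,\dots,i_n}(\la_1,\dots,\la_n)
=\bigl\langle\phi_{i_1}(\la_1)_+,\dots,\phi_{i_n}(\la_n)_+\bigr\rangle_{g,n}.
\end{equation}
We omit the factor $d\la_1\cdots d\la_n$ throughout.

\subsection{Statement of the results}
Following \cite{M}, define
\[
Y_j(\la)={:}\widehat{\phi_j}(\la)^2{:}+P_0^{jj}(\la),
\]
where the normal ordering places derivatives on the right. For $h\in H[[z]]$ put
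\[
L(h)=\frac14\sum_{j=1}^N\Res_{\la=u_j}\frac{\Omega(\f_j(\la),h)}{y_j(\la)}\,Y_j(\la)\,d\la .
\]
Since $\Omega(\f_j,v_iz^m)=(I_j^{(-m-1)},v_i)$, the operator $L_{m-1,i}$ of \cite{M} is $L(v_iz^m)$. Let $\A$ be the total ancestor potential (see Section~\ref{sec:anc}).

\begin{theorem}\label{t1}
The series $Y_j(\la)\A$ has no pole at $\la=u_j$, and $L_{m-1,i}\,\A=0$ for all $m\ge0$ and $1\le i\le N$.
\end{theorem}

For the $A_1$-singularity this is the Witten--Kontsevich theorem. We take that theorem as known, as the earlier proofs do. The next result says that the constraints and the recursion, which is recalled in Section~\ref{sec:EO}, are the same system of equations.

\begin{theorem}\label{t2}
For a tame series $\G$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] For each $j$, the series $Y_j(\la)\G$ has no pole at $\la=u_j$.
\item[(b)] $L_{m-1,i}\,\G=0$ for all $m\ge0$ and $1\le i\le N$.
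\item[(c)] The $n$-point series of $\G$ satisfy the local Eynard--Orantin recursion with initial data $P^j=4y_j$ and $P^{ij}$.
\end{enumerate}
\end{theorem}

The singularity enters only through a local expansion of its periods, which makes sense for any $R$-matrix. We therefore recover the main result of \cite{DOSS}, with no Euler field required.

\begin{corollary}\label{c1}
The local Eynard--Orantin recursion holds for the $n$-point series of every semi-simple cohomological field theory with flat unit.
\end{corollary}

\subsection{Acknowledgement of sources}
The results above are due to Milanov and to Dunin-Barkowski, Orantin, Shadrin and Spitz; only the derivation is offered as new. The plan of transporting the constraints of a point by $\hR$ is that of \cite{G2,BM,M}. The view of the $2$-form as a change of vacuum, or of polarization, is in \cite{KO,KS}, and the free field form of the constraints of a point goes back to \cite{DVV,FKN}. Lemmas~\ref{lem:per} and~\ref{lem:conj} are Givental's \cite{G3}. Formula~\eqref{conjY} is the Virasoro case of \cite[Lemma~6.12]{BM}, and \eqref{repro} is a form of the orthogonality relation in \cite{M}. All four are proved below.

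\section{Singularities and their periods}\label{sec:sing}

\subsection{The Frobenius structure}
Let $F(\tau,x)$, $\tau\in B$, be a miniversal deformation of a germ $f\colon(\C^{2l+1},0)\to(\C,0)$ with an isolated critical point, and let $\omega$ be a primitive form \cite{S,MS}. Then $B$ is a Frobenius manifold, and the flat residue pairing identifies $T^*B$ and $TB$ with $B\times H$. We work near a point where the $N$ critical values $u_j$ are distinct, so that they are local coordinates on $B$. Let $\Delta_j$ be the Hessian with respect to $\omega$ at the $j$-th critical point. The vectors $e_j=\sqrt{\Delta_j}\,\p/\p u_j=du_j/\sqrt{\Delta_j}$ are orthonormal, and $\one=\sum_j\Delta_j^{-1/2}e_j$.

The defining property of $\omega$ is that the asymptotic expansions of the integrals
\[
J=(2\pi z)^{-l-1/2}\,z\,d^B\!\int e^{F/z}\omega
\]
over Lefschetz thimbles solve the system
\begin{equation}\label{ode}
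z\p_vJ=v\bullet J\quad(v\in H),\qquad z\p_zJ=(\theta-z^{-1}E\bullet)J.
\end{equation}
Here $d^B$ is the differential on $B$, $E$ is the Euler field and $\theta$ is the grading operator. Givental's series $\R(z)=1+O(z)$ is the unique element of $\operatorname{End}(H)[[z]]$ of this form for which all $\R(z)e_je^{u_j/z}$ are formal solutions of \eqref{ode}. It preserves $\Omega$ \cite{G1}. We write
\[
r_j(z)=\R(z)e_j=\sum_{a\ge0}r_{j,a}z^a .
\]

\subsection{Period integrals}
For a cycle $\beta_j\subset\{F=\la\}$ vanishing over $u_j$, the period vectors are
\[
I_j^{(k)}(\la)=-(2\pi)^{-l}\,\p_\la^{\,k+l}\,d^B\!\int_{\beta_j}d^{-1}\omega .
\]
Negative powers of $\p_\la$ mean integration from $u_j$, which amounts to stabilizing $f$. Near $u_j$ we use the coordinate $\zeta=\sqrt{2(\la-u_j)}$ and the functions
\[
c_k(\la)=\frac{2\,\zeta^{2k-1}}{(2k-1)!!}\qquad(k\in\Z),
\]
where $(-2k-1)!!=(-1)^k/(2k-1)!!$ and $(-1)!!=1$. They satisfy
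\begin{equation}\label{ck}
\p_\la c_k=c_{k-1},\qquad
\Res_{\la=u_j}c_k\,c_m\,d\la=2(-1)^k\delta_{k+m,0}.
\end{equation}
For a second variable $\mu$ near $u_i$ we put $\eta=\sqrt{2(\mu-u_i)}$.

\subsection{Expansion at a critical value}

\begin{lemma}\label{lem:per}
For a suitable orientation of $\beta_j$ we have the convergent expansions $I_j^{(k)}=\sum_{a\ge0}(-1)^ar_{j,a}\,c_{a-k}$. Equivalently,
\begin{equation}\label{modes}
\f_j=\sum_{k\in\Z}c_k\,r_j(z)(-z)^{-k},\qquad
\phi_j=\sum_{k\in\Z}c_k\,r_j(z)(-z)^{-k-1}.
\end{equation}
\end{lemma}

\begin{proof}
In Morse coordinates $F=u_j+\frac12\sum x_a^2$ and $\omega=(\Delta_j^{-1/2}+O(x))\,dx$. By Stokes' theorem, $\int_{\beta_j}d^{-1}\omega$ is the integral of $\omega$ over the ball of radius $\zeta$. It is therefore $\Delta_j^{-1/2}(2\pi)^lc_{l+1}$ times a holomorphic function of $(\tau,\zeta^2)$ that equals $1$ at $\zeta=0$. Since $d^Bc_{l+1}=-c_l\,du_j$, we get $I_j^{(k)}=\sum_a(-1)^a\rho_a\,c_{a-k}$ for some vectors $\rho_a$ with $\rho_0=e_j$.

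Slicing the thimble by the levels of $F$ and integrating by parts gives
\[
z\,d^B\!\int e^{F/z}\omega\sim(2\pi)^l\int_{u_j}e^{\la/z}I_j^{(-l)}\,d\la\qquad(z\to0^-).
\]
For $k\ge0$ we have $\int_{u_j}^\infty e^{\la/z}c_k\,d\la=\sqrt{2\pi}\,(-z)^{k+1/2}e^{u_j/z}$. Hence the expansion of $J$ is a constant multiple of $\sum_a\rho_az^ae^{u_j/z}$, and the uniqueness of $\R$ gives $\rho_a=r_{j,a}$.
\end{proof}

All periods are odd in $\zeta$, so the local monodromy $\zeta\mapsto-\zeta$ reverses $\beta_j$. Note also that
\begin{equation}\label{orders}
\Omega(\f_j,h)\in\zeta^{2m+1}\C[[\zeta^2]]\quad\text{for }h\in z^mH[[z]],
\qquad y_j=2\Delta_j^{-1/2}\zeta+O(\zeta^3).
\end{equation}

\section{The loop space formalism}

\subsection{Quantization}
We first fix a space on which the operators act. Give $t_k^i$ \emph{weight} $k-1$ and \emph{degree} $1$, and give $\hbar$ weight $-3$ and degree $2$. Let $\V$ be the ring of formal series in $\hbar^{\pm1/2}$ and the $t_k^i$ whose weights are bounded above. Tame series lie in $\V$, having weights $\le0$. A monomial $\hbar^at_{k_1}^{i_1}\cdots t_{k_n}^{i_n}$ satisfies
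\[
\text{weight}+\tfrac32\,\text{degree}=\textstyle\sum_b(k_b+\frac12).
\]
Thus an element of $\V$ has degrees bounded below and is a polynomial in each degree. We call a sum in $\V$ \emph{convergent} if its terms have a common weight bound and each monomial occurs in only finitely many of them.

The operator $\widehat{vz^k}$, where $v\in H$ and $k\in\Z$, is homogeneous of weight $-k-\frac12$. So $\widehat h$ acts on $\V$ for every $h\in H(\!(z)\!)$, and
\[
[\widehat h,\widehat{h'}]=\Omega(h,h').
\]

Write $\R=e^A$ with $A=\sum_{m\ge1}A_mz^m$. Givental's operator \cite{G2} is $\hR=e^{\widehat A}$. To define $\widehat A$, one writes the quadratic form $\frac12\Omega(Ah,h)$ as a sum of products $\Omega(a,h)\Omega(b,h)$ and replaces each product by ${:}\widehat a\,\widehat b{:}$. The term $A_mz^m$ contributes operators of the types $q_k\,\p/\p q_{k+m}$ and $\hbar\,\p^2/\p q_k\p q_{m-1-k}$, all of weight $-m$. Hence $\hR^{\pm1}$ act on $\V$ without raising weights. For $G$ with a given weight bound, each coefficient of $\hR^{\pm1}G$ involves only finitely many coefficients of $G$. It follows that $\hR^{\pm1}$ commute with convergent sums.

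\begin{lemma}\label{lem:conj}
For $h\in H(\!(z)\!)$ we have $\hR\,\widehat h\,\hR^{-1}=\widehat{\R h}$.
\end{lemma}

\begin{proof}
Since $[{:}\widehat a\,\widehat b{:},\widehat h]=\Omega(a,h)\widehat b+\Omega(b,h)\widehat a$, the commutator with $\widehat h$ differentiates a quadratic form in the direction $h$. For the form defining $\widehat A$ this derivative is $\Omega(Ah,\cdot)$. Thus $[\widehat A,\widehat h]=\widehat{Ah}$, and we exponentiate.
\end{proof}

\subsection{The total ancestor potential}\label{sec:anc}
Let
\[
\D_{\rm pt}(\hbar;Q)=\exp\sum_{2g-2+n>0}\frac{\hbar^{g-1}}{n!}
\int_{\overline{\mathcal M}_{g,n}}\prod_{a=1}^n\bigl(Q(\psi_a)+\psi_a\bigr),
\qquad Q=\sum_{k\ge0}Q_kz^k.
\]
The Witten--Kontsevich theorem \cite{W,K}, in the form given in \cite{DVV,FKN}, states that $\D_{\rm pt}$ is annihilated for all $n\ge-1$ by
\begin{multline}\label{WK}
\sum_{k,\,k+n\ge0}\frac{(2k+2n+1)!!}{(2k-1)!!}\,Q_k\frac{\p}{\p Q_{k+n}}
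+\frac\hbar2\sum_{a+b=n-1}(2a+1)!!\,(2b+1)!!\,\frac{\p^2}{\p Q_a\p Q_b}\\
+\delta_{n,-1}\frac{Q_0^2}{2\hbar}+\frac{\delta_{n,0}}8 .
\end{multline}
Writing $\q=\sum_jQ^je_j$, one defines
\begin{equation}\label{anc}
\A=\hR\,\D,\qquad \D=\prod_{j=1}^N\D_{\rm pt}\bigl(\hbar\Delta_j;\sqrt{\Delta_j}\,Q^j\bigr).
\end{equation}
The series $\A$ is tame \cite{G3}, and this is how the ancestor correlators are defined. The operators \eqref{WK} are invariant under $(\hbar,Q)\mapsto(\hbar\Delta,\sqrt\Delta\,Q)$. So they annihilate $\D$ when written in any one of the sets of variables $Q^j$.

\subsection{Proof of Theorem \ref{t1}}
In the expansion \eqref{modes} of $\phi_j$, the terms with $k<0$ contain no negative powers of $z$. The field therefore has three pieces:
\[
\widehat{\phi_j}=X_j+M_j+D_j .
\]
Here $X_j$ is the quantization of $(\phi_j)_-$, and $D_j$ is the quantization of the terms with $k<0$. The remaining piece $M_j$ is the quantization of the $+$ part of the terms with $k\ge0$. The coefficients of $X_j$ are multiplication operators, and those of $M_j$ and $D_j$ are mutually commuting derivations. The two splittings are
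\[
X_j+(M_j+D_j)\quad\text{by powers of }z,\qquad
(X_j+M_j)+D_j\quad\text{by powers of }\zeta .
\]

The products below are well defined. Indeed, $X_j$ and $M_j$ involve only powers of $\zeta$ with exponent at least $-1$. The coefficients of $D_j$ preserve the degree, and all but finitely many of them kill any given polynomial. In each piece, the coefficient of $c_k$ raises weights by at most $k+\frac12$. So if a product of two pieces at the same point $\la$, with no $D_j$ to the left of $X_j$, is applied to an element of $\V$, then the coefficient of each power of $\zeta$ is a convergent sum. In each degree the result is a Laurent series in $\la-u_j$.

Mark the objects for $\R=1$ with a circle. Then $M_j^\circ=0$ and
\[
X_j^\circ=\hbar^{-1/2}\sum_{k\ge0}\frac{2\zeta^{2k-1}}{(2k-1)!!}\,Q_k^j,\qquad
D_j^\circ=\hbar^{1/2}\sum_{k\ge0}\frac{2\,(2k+1)!!}{\zeta^{2k+3}}\,\frac{\p}{\p Q_k^j}.
\]
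By \eqref{modes} and Lemma~\ref{lem:conj}, conjugation respects the second splitting:
\begin{equation}\label{split}
\hR\,X_j^\circ\,\hR^{-1}=X_j+M_j,\qquad \hR\,D_j^\circ\,\hR^{-1}=D_j .
\end{equation}

By definition $P^{ij}(\mu,\la)=[D_i(\mu)+M_i(\mu),X_j(\la)]$. From \eqref{split},
\[
[D_i,X_j]=[D_i,X_j+M_j]=[D_i^\circ,X_j^\circ]
=\delta_{ij}\sum_{k\ge0}4(2k+1)\frac{\zeta^{2k-1}}{\eta^{2k+3}} .
\]
Summing this series, we obtain
\begin{equation}\label{prop}
P^{ij}(\mu,\la)=\delta_{ij}\,\frac{\eta^2+\zeta^2}{\eta\zeta\,(\mu-\la)^2}+[M_i(\mu),X_j(\la)],
\end{equation}
and the last term lies in $(\eta\zeta)^{-1}\C[[\eta^2,\zeta^2]]$. For $i=j$ the first term equals $2(\mu-\la)^{-2}+4/(\eta\zeta(\eta+\zeta)^2)$. So $P^{jj}$ has the expansion announced in the introduction, with
\[
P_0^{jj}(\la)=\zeta^{-4}+[M_j(\la),X_j(\la)].
\]

We now expand the first square, dropping the index $j$. Since $Y^\circ=(X^\circ)^2+2X^\circ D^\circ+(D^\circ)^2+\zeta^{-4}$, formula \eqref{split} gives
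\begin{equation}\label{conjY}
\begin{aligned}
\hR\,Y^\circ\,\hR^{-1}&=(X+M)^2+2(X+M)D+D^2+\zeta^{-4}\\
&=X^2+2X(M+D)+(M+D)^2+[M,X]+\zeta^{-4}=Y .
\end{aligned}
\end{equation}
For $n\ge-1$, the coefficient of $\zeta^{-2n-4}$ in $Y_j^\circ$ is $8$ times the operator \eqref{WK} in the variables $Q^j$. Hence $Y_j\A=\hR\,Y_j^\circ\D$ has no pole at $u_j$. By \eqref{orders}, neither has $\Omega(\f_j,h)/y_j$. Every residue in $L(h)\A$ therefore vanishes. \qed

\subsection{The constraints as a recursion}
The series $r_i(z)(-z)^m$, with $m\ge0$ and $1\le i\le N$, form a topological basis of $H[[z]]$. Since $\R$ preserves $\Omega$, formula \eqref{modes} gives
\begin{equation}\label{basis}
\Omega\bigl(\f_j,\,r_i(z)(-z)^m\bigr)=\delta_{ij}\,(-1)^mc_{m+1}.
\end{equation}
By \eqref{ck}, multiplying $\phi_j$ by $(-1)^mc_{m+1}$ and taking the residue extracts $-2r_j(z)(-z)^m$. Thus, for every $h\in H[[z]]$,
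\begin{equation}\label{repro}
\frac12\sum_{j=1}^N\Res_{\la=u_j}\Omega(\f_j,h)\,\phi_j\,d\la=-h .
\end{equation}

Let $\G=e^{\F/\hbar}$ be tame. Write $\p_j$ for the derivative in the direction $\phi_j(\la)_+$, and put
\[
W_j=\p_j\F-\Omega(\phi_j,\bt).
\]

\begin{lemma}\label{lem:master}
For $h\in H[[z]]$,
\begin{equation}\label{master}
\frac{\hbar\,L(h)\G}{\G}=-\p_h\F+\sum_{j=1}^N\Res_{\la=u_j}\frac{\Omega(\f_j,h)}{4y_j}
\Bigl(W_j^2+\hbar\,\bigl(\p_j^2\F+P_0^{jj}\bigr)\Bigr)d\la .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Omega(\phi_j,z\one)=y_j$, we have $\hbar^{1/2}\widehat{\phi_j}=\Omega(\phi_j,\bt)-y_j-\hbar\p_j$. Therefore
\[
\hbar\,Y_j\G/\G=(W_j+y_j)^2+\hbar\,(\p_j^2\F+P_0^{jj}).
\]
Expand this second square, multiply by $\Omega(\f_j,h)/4y_j$ and sum the residues. By \eqref{orders}, the products $\Omega(\f_j,h)\,y_j$ and $\Omega(\f_j,h)\,\Omega(\phi_j,\bt)$ have no pole. So $y_j^2+2y_jW_j$ contributes only $\frac12\sum_j\Res\,\Omega(\f_j,h)\,\p_j\F\,d\la$, which is $-\p_h\F$ by \eqref{repro}.
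\end{proof}

\section{The local Eynard--Orantin recursion}\label{sec:EO}

We recall the recursion in the form used in \cite{M}. The initial data are two families of functions, subject to the following conditions.
\begin{enumerate}
\item[(i)] $P^j(\la)/\zeta$ is holomorphic and non-zero at $\la=u_j$.
\item[(ii)] $P^{ij}(\mu,\la)=P^{ji}(\la,\mu)$, and $\eta\zeta P^{ij}$ is holomorphic in $(\mu,\la)$ near $(u_i,u_j)$, except for a double pole on the diagonal when $i=j$. There $P^{jj}=2(\mu-\la)^{-2}+P_0^{jj}(\la)+O(\mu-\la)$.
\end{enumerate}
Put $\omega_{0,1}^j=0$ and $\omega_{0,2}^{i,j}=P^{ij}$, and interpret $\omega_{0,2}^{j,j}(\la,\la)$ as $P_0^{jj}(\la)$. The kernel is
\[
K^{ij}(\mu,\la)=\frac1{2P^j(\la)}\oint_{C_\la}P^{ij}(\mu,\la')\,d\la',
\]
where $C_\la$ is a small loop around $u_j$ that starts at $\la$ on the branch $\zeta$ and ends on the branch $-\zeta$. For $2g-1+n>0$ and $S=\{1,\dots,n\}$, the recursion reads
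\begin{multline}\label{EOrec}
\omega_{g,n+1}^{i_0,i_S}(\la_0,\la_S)=\sum_{j=1}^N\Res_{\la=u_j}K^{i_0j}(\la_0,\la)
\Bigl(\omega_{g-1,n+2}^{j,j,i_S}(\la,\la,\la_S)\\
+\sum_{\substack{g'+g''=g\\ I'\sqcup I''=S}}
\omega_{g',|I'|+1}^{j,i_{I'}}(\la,\la_{I'})\,
\omega_{g'',|I''|+1}^{j,i_{I''}}(\la,\la_{I''})\Bigr)d\la .
\end{multline}
The same definitions make sense for formal series in $\eta$ and $\zeta$.

\subsection{Proof of Theorem \ref{t2}}
We first check the initial data. Condition (i) follows from \eqref{orders}. Conjugating $[X_i^\circ(\mu),X_j^\circ(\la)]=0$ by $\hR$ gives $[M_i(\mu),X_j(\la)]=[M_j(\la),X_i(\mu)]$. Together with \eqref{prop}, this proves (ii) for formal series.

It remains to see that $[M_i,X_j]$ converges. The convergence of $I_j^{(0)}$ gives $\|r_{j,a}\|\le C^{a+1}a!$ for some $C$. The coefficient of $c_k(\mu)c_m(\la)$ in $[M_i,X_j]$ is a sum of $m+1$ terms $\pm(r_{i,a},r_{j,b})$ with $a+b=k+m+1$. It is therefore bounded by $C_1^{k+m+1}k!\,m!$ for some $C_1$, and convergence follows from $(2k-1)!!\ge k!$.

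\emph{Equivalence of \textup{(a)} and \textup{(b)}.} We saw above that (a) implies (b). Assume (b). In a given degree, $L(h)\G$ depends only on $h$ modulo a power of $z$, by \eqref{orders}. So $L(h)\G=0$ for all $h\in H[[z]]$. Taking $h=r_j(z)(-z)^m$ and using \eqref{basis}, we get
\[
\Res_{\la=u_j}\frac{c_{m+1}}{y_j}\,Y_j\G\,d\la=0\qquad(m\ge0).
\]
Since $c_{m+1}/y_j$ vanishes at $u_j$ to order exactly $m$, this excludes a pole of order $m+1$ in any degree.

\emph{Equivalence of \textup{(b)} and \textup{(c)}.} Condition (b) says that the right-hand side of \eqref{master} vanishes. Its part of order $\hbar^g$ and order $n$ in $\bt$ is a multilinear form in $n+1$ vectors of $H[[z]]$, and it depends only on their classes modulo some power of $z$. For $g=0$ and $n\le1$ this form is zero, because $\F$ has no unstable terms. By \eqref{modes}, the Laurent coefficients of the series $\phi_i(\mu)_+$ include non-zero multiples of all the basis vectors $r_i(z)(-z)^m$. So the form vanishes if and only if it vanishes on all tuples of such series.

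To evaluate it on a tuple, take commuting variables $s_1,\dots,s_n$ with $s_a^2=0$ and substitute
\[
h=\phi_{i_0}(\la_0)_+,\qquad \bt=\sum_{a=1}^ns_a\,\phi_{i_a}(\la_a)_+ .
\]
We have $-\Omega(\phi_j(\la),\phi_i(\mu)_+)=P^{ij}(\mu,\la)$, expanded in $\zeta$ with $\mu$ fixed, as it is in the residue \eqref{EOrec}. With $s_I=\prod_{a\in I}s_a$, the definition \eqref{npoint} and the conventions for $\omega_{0,1}$ and $\omega_{0,2}$ give
\begin{align*}
W_j&=\sum_{g,I}\hbar^gs_I\,\omega_{g,|I|+1}^{j,i_I}(\la,\la_I),\\
\p_j^2\F+P_0^{jj}&=\sum_{g,I}\hbar^gs_I\,\omega_{g,|I|+2}^{j,j,i_I}(\la,\la,\la_I).
\end{align*}
The series $\Omega(\f_j(\la),h)$ is odd in $\zeta$, and its derivative is $-P^{i_0j}(\la_0,\la)$. The loop integral in the kernel therefore equals $2\,\Omega(\f_j,h)$, and
\[
K^{i_0j}(\la_0,\la)=\Omega(\f_j,h)/4y_j .
\]
Hence, for $2g-1+n>0$, the coefficient of $\hbar^gs_1\cdots s_n$ in \eqref{master} is the right-hand side of \eqref{EOrec} minus its left-hand side. \qed

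\subsection{Proof of Corollary \ref{c1}}
By Teleman's theorem \cite{T}, the correlators of a semi-simple cohomological field theory with flat unit are those of a series \eqref{anc}. Here the $e_j$ are the normalized idempotents, and $\R=1+O(z)$ is some series preserving $\Omega$. Choose distinct points $u_j$ and define $\f_j$ by \eqref{modes}, as a formal series in $\zeta$. The proofs of Theorems~\ref{t1} and~\ref{t2} use nothing else, apart from the convergence estimate, which is not needed for the formal recursion. \qed

\medskip
For a theory with an Euler field, take the $u_j$ to be the canonical coordinates. The series \eqref{modes} are then the periods used in \cite{M}. Indeed, the period equation $(\la-E\bullet)\,\p_\la I^{(k)}=(\theta-k-\frac12)I^{(k)}$ becomes $(E\bullet{}-u_j)\,r_{j,a+1}=(\theta-a)\,r_{j,a}$, which is the second equation in \eqref{ode}.

\end{document}
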